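\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{fait}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ent}{\mathrm H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Honest definitions with few parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a formula of VC dimension $d$, in an arbitrary theory, has uniform honest definitions with $O(d^2\log d)$ parameters. The best previous bound was exponential in $d$, and we show that $2d$ parameters can be necessary. The construction also gives every class of VC dimension $d$ a sample compression scheme of size $O(d^2\log d)$, improving the bound $O(d^2\log^2 d)$ of Cai et al.
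\end{abstract}

\section*{Introduction}

There are three sections. The first proves a statement about sampling in finite set systems, in which neither logic nor VC dimension appears. The second uses it to bound the number of parameters in an honest definition. The third draws consequences for externally definable sets and for sample compression, and gives a lower bound.

\subsubsection*{Honest definitions}

Let $\phi(x,y)$ be an $NIP$ formula, $A$ a set of $x$-tuples in a structure $M$, and $c$ a $y$-tuple in $M$. The trace $\phi(A,c)$ need not be definable with parameters from $A$. Chernikov and Simon \cite{CS1} showed that it can nevertheless be exhausted from inside by one definable family. There is a formula $\theta(x,z)$ such that, for every finite $A_0\subseteq\phi(A,c)$, some tuple $b$ from $A$ satisfies
\begin{equation}\label{honest}
A_0\subseteq\theta(A,b)\subseteq\phi(A,c).
\end{equation}
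This is the finitary form of their theorem on \emph{honest definitions}, from which they deduce Shelah's expansion theorem and a criterion for a pair to be dependent.

Their argument uses compactness, and $\theta$ depends on $A$ and $c$. They asked whether it can be chosen from $\phi$ alone, and proved in \cite{CS2} that it can when the whole theory is $NIP$. For a single $NIP$ formula, this was shown by Eshel and Kaplan \cite{EK} when $A$ is finite, and by Bays, Kaplan and Simon \cite{BKS} in general. The formula of \cite{BKS} is an explicit majority vote of compressible types. The bound it gives on the number of parameters is no better than exponential in the VC dimension $d$ of $\phi$, for two separate reasons. The bound for compressing one type is exponential, since the quadratic bound of \cite{HWLW} was obtained only over finite sets. And the number of voters is governed by the dual VC dimension, which can be exponential in $d$.

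Our main result, Theorem \ref{main}, is that (\ref{honest}) can always be achieved by one explicit formula with $O(d^2\log d)$ parameters. Nothing is assumed about the theory or about $A$. Proposition \ref{lower} shows that $2d$ parameters may be needed. The natural guess is that the truth is linear in $d$, and we have been able neither to prove nor to refute this.

\subsubsection*{Sample compression}

For finite $A$, a formula as above is a definable sample compression scheme in the sense of Littlestone and Warmuth \cite{LW86}; see \cite{JL}. Floyd and Warmuth \cite{FW} conjectured that classes of VC dimension $d$ have schemes of size $O(d)$. Moran and Yehudayoff \cite{MY} proved the bound $2^{O(d)}$, and recently Cai et al.\ \cite{Cai} obtained $O(d^2\log^2d)$. Their scheme does not provide honest definitions. It fixes a linear order on the class and reconstructs from the first concept in each cell, so it is not given by a formula built from $\phi$, and it is only required to be correct on a finite sample.

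Theorem \ref{main} gives schemes of size $O(d^2\log d)$ (Corollary \ref{compression}). So it improves the best known bound even if definability and infinite sets are ignored.

\subsubsection*{About the proof}

The outer loop of the proof is the one introduced in \cite{Cai}. One maintains a finite set $Z\subseteq A$ and a probability measure on concepts which is nearly correct at every point. Each step preserves the law of the pattern on $Z$, increases the error by at most $\delta$, and adds points to $Z$ so that the entropy of the pattern grows. The Sauer--Shelah lemma bounds the number of steps. The use of a net at the last step, and of multiplicative weights \cite{LW94} to encode the final vote, is also found there. The combination of the minimax theorem with the dual VC theorem in Lemma \ref{moves} is as in \cite{MY}, and letting a pattern vote only for the labels that it implies is as in \cite{BKS}.

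What is new is the step. In \cite{Cai} it comes from a game played on the ordered class, and gains a constant amount of entropy. Ours, which rests on Section 1, needs no order, controls the error on all of an infinite set $A$, and gains entropy of order $\log(1/\delta)$.

\subsubsection*{The setting}

The VC dimension of $\phi(x,y)$ is that of the family of sets $\phi(M,c)$, $c\in M^{|y|}$. It is always bounded by an integer $d\geq1$. Parameters are counted in $x$-tuples. All implied constants are absolute, and we make no attempt to optimise them. Inside $O(\cdot)$, read $\log d$ as $\log 2d$. Otherwise $\log$ is the natural logarithm and $\Ent$ is Shannon entropy in that base. We write $\ind{\cdot}$ for the indicator of a statement, and $\eps=2^{-11}$ throughout.

\section{Sampling a family of small sets}

Fix $0<\delta\leq\eps^5$. Let $(V,\nu)$ and $(J,\pi)$ be finite probability spaces in which every point has positive mass, and put $m=\nu\otimes\pi$. Let $\Omega\subseteq V\times J$ and let $\F$ be a family of subsets of $\Omega$. We assume in this section that
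\begin{description}
\item[(A1)] $m(\Omega)\geq 1/4$;
\item[(A2)] $m(F)\leq\eps\delta$ for all $F\in\F$;
\item[(A3)] for each $j\in J$, some $F_j\in\F$ contains $\Omega\cap(V\times\{j\})$.
\end{description}
A \emph{short union} is a union of at most $2/(\eps\delta)$ members of $\F$. The empty set is one.

We want to replace $\pi$ by a finite sample on which the members of $\F$ are still small, but on which short unions can partly tell a random half of the sample from the other half. A very large sample has the first property. A sample of size $1/\delta$ has the second, by (A3). To get both we use an intermediate size. This size depends on the point of $\Omega$, and is found by a fixed point argument. It is convenient to take the samples of all sizes from one Poisson process, and we recall what is needed about these (see \cite[Chapters 3--5]{LP}).

\begin{fait}\label{poisson}
Let $P$ be a Poisson process with diffuse $\sigma$-finite intensity $\mu$.

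1) (Mecke equation) For measurable $\Psi\geq0$,
$$\E\sum_{i\in P}\Psi(i,P)=\int\E\,\Psi(i,P\cup\{i\})\,d\mu(i).$$

2) If $\psi\in L^1(\mu)\cap L^2(\mu)$, then $\sum_{i\in P}\psi(i)$ has mean $\int\psi\,d\mu$ and variance $\int\psi^2d\mu$. The restrictions of $P$ to disjoint sets are independent.

3) Marking the points of $P$ independently, taking a measurable image, or adding an independent Poisson process again gives a Poisson process. Its intensity is respectively the product, the image or the sum.
\end{fait}

\begin{prop}\label{sample}
There are a finite set $I$, a map $i\mapsto j_i$ from $I$ to $J$, and weights $w(v,i)\geq0$ for $v\in V$ and $i\in I$, vanishing unless $(v,j_i)\in\Omega$, such that:

1) $\sum_i w(v,i)\leq\nu(v)$ and $w(v,i)\leq2\delta\nu(v)$ for all $v$ and $i$;

2) $\sum_{v,i}w(v,i)\ind{(v,j_i)\in F}\leq\delta$ for all $F\in\F$;

3) if $(\xi_i)_{i\in I}$ are independent uniform signs, then
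$$\E\,\max_G\sum_{v,i}\xi_i\,w(v,i)\ind{(v,j_i)\in G}\geq\eps,$$
where $G$ ranges over the short unions.
\end{prop}

\begin{proof}
Let $P$ be a Poisson process on $J\times\mathbb R$ with intensity $\pi(j)e^\tau d\tau$. We call $\tau$ the height of the point $(j,\tau)$. The expected number of points of height at most $\tau$ is $e^\tau$. A \emph{configuration} is a subset of $J\times\mathbb R$ with finitely many points below each height. Define $r_0$ by $e^{r_0+1}=1/\delta$, and take $r_1>r_0$ with $e^{-r_1}\leq\pi(j)/16$ for all $j$.

Let $r=(r_\omega)_{\omega\in\Omega}\in[r_0,r_1]^\Omega$, to be chosen below. Give $\omega=(v,j)\in\Omega$ the window $I_\omega=[r_\omega,r_\omega+1]$. For a configuration $Q$, define a measure $\lambda_Q$ on $\Omega$ by
$$\lambda_Q(\omega)=\nu(v)\sum_{\tau\in I_\omega,\ (j,\tau)\in Q}e^{-\tau}.$$
By Fact \ref{poisson},
\begin{equation}\label{moments}
\E\lambda_P(\omega)=m(\omega),\qquad \Var\lambda_P(\omega)\leq\nu(v)^2\pi(j)e^{-r_\omega}.
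\end{equation}

Fix an ordering of the finite family $\F$ and run the following procedure on $Q$. Start with $U=\Omega$. As long as some $F\in\F$ has $\lambda_Q(F\cap U)>\delta$, select the first such $F$ and replace $U$ by $U\setminus F$. Call the final set $U(Q)$. At most $\lambda_Q(\Omega)/\delta$ sets are selected, and
\begin{equation}\label{small}
\lambda_Q(F\cap U(Q))\leq\delta\quad\text{for all }F\in\F.
\end{equation}
Let $\G(Q)$ consist of the selected sets, together with $F_j$ for every point $(j,\tau)\in Q$ of height at most $r_0+1$. Let $G(Q)$ be the union of $\G(Q)$, so that $G(Q)\supseteq\Omega\setminus U(Q)$. By (\ref{moments}), the choice of $r_0$ and (A2),
\begin{equation}\label{cover}
\E|\G(P)|\leq2/\delta,\qquad\E\,m(G(P))\leq2\eps.
\end{equation}

For $\omega=(v,j)\in\Omega$ put
\begin{align*}
f_\omega(Q)&=\int_{I_\omega}\ind{\omega\in U(Q\cup\{(j,\tau)\})}\,d\tau,\\
g_\omega(Q)&=\int_{I_\omega}\ind{\omega\in G(Q\cup\{(j,\tau)\})}\,d\tau,
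\end{align*}
and $u_\omega=\E f_\omega(P)$. These numbers lie in $[0,1]$, and $g_\omega\geq1-f_\omega$. The Mecke equation gives
\begin{equation}\label{palm}
\E\big(\lambda_P(\omega)\ind{\omega\in U(P)}\big)=m(\omega)u_\omega.
\end{equation}

We now choose $r$. For any given $r$, almost surely no point of $P$ has its height at the end of a window. In that case $\lambda_P$, and hence $U(P)$, does not change under small changes of $r$. By (\ref{palm}) and dominated convergence, each $u_\omega$ is therefore a continuous function of $r$. Consider the map which replaces each $r_\omega$ by the point of $[r_0,r_1]$ nearest to $r_\omega+\frac12-u_\omega$. By Brouwer's theorem it has a fixed point, which we take as $r$. Thus
$$u_\omega>\tfrac12\ \Rightarrow\ r_\omega=r_0,\qquad u_\omega<\tfrac12\ \Rightarrow\ r_\omega=r_1.$$
Let $\Omega_1=\{\omega\in\Omega:u_\omega<1/2\}$.

\medskip
\underline{Claim 1:} $m(\Omega_1)\leq8\eps$.

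Proof: Let $\omega\in\Omega_1$. As $r_\omega=r_1$, (\ref{moments}) gives $\E|\lambda_P(\omega)-m(\omega)|\leq m(\omega)/4$. So by (\ref{palm}),
$$\tfrac12m(\omega)\leq\E\big(\lambda_P(\omega)\ind{\omega\notin U(P)}\big)\leq m(\omega)\Pr(\omega\in G(P))+\tfrac14m(\omega).$$
Hence $\Pr(\omega\in G(P))\geq1/4$. Summing over $\Omega_1$ and using (\ref{cover}) proves the claim.

\medskip
Next we build a second copy of $P$ which remembers a random half of the first. Give each point $i\in P$ a uniform sign $\xi_i$ and a shift $\beta_i$ uniform in $[-1,1]$, all independent. Let $P^+$ and $P^-$ be the sets of points of sign $+1$ and $-1$. They are independent and identically distributed. Add $\beta_i$ to the height of each $i\in P^+$. The result is a Poisson process whose intensity is $(\sinh1)/2<1$ times that of $P$. Adding to it an independent Poisson process of the missing intensity, we obtain a process $P'$ with the same law as $P$. Given $P^+$, it is independent of $P^-$.

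\medskip
\underline{Claim 2:} If $\omega\in\Omega\setminus\Omega_1$, then $\E\big(f_\omega(P)g_\omega(P')\big)\geq1/16$.

Proof: If $u_\omega>1/2$, then $I_\omega=[r_0,r_0+1]$. By (A3), $g_\omega$ is identically $1$, and the expectation is $u_\omega$.

Otherwise $u_\omega=1/2$. Let $X=f_\omega(P)$ and $X'=f_\omega(P')$. Both have mean $1/2$ and variance at most $1/4$. The variables $\E(X\mid P^+)-\frac12$ and $\E(X\mid P^-)-\frac12$ are the projections of $X-\frac12$ on two orthogonal subspaces of $L^2$, and by symmetry they have the same norm. So $\Var\E(X\mid P^+)\leq1/8$. By conditional independence and Cauchy--Schwarz,
$$\Cov(X,X')=\Cov(\E(X\mid P^+),X')\leq\sqrt{1/32}<3/16.$$
Therefore $\E(Xg_\omega(P'))\geq\E(X(1-X'))=\frac14-\Cov(X,X')\geq\frac1{16}$.

\medskip
For $v\in V$ and $i=(j,\tau)\in P$, let $j_i=j$. Put $w_0(v,i)=\nu(v)e^{-\tau}$ if $(v,j)\in U(P)$ and $\tau\in I_{(v,j)}$, and $w_0(v,i)=0$ otherwise. Let
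$$S_0=\sum_{v,i}\xi_i\,w_0(v,i)\ind{(v,j_i)\in G(P')}.$$

\underline{Claim 3:} $\E S_0\geq6\eps$.

Proof: We apply the Mecke equation to the marked process, separately for the two signs. Adding a point $(j,\tau)$ of sign $+1$ and shift $\beta$ to $P$ adds $(j,\tau+\beta)$ to $P'$. Adding one of sign $-1$ leaves $P'$ unchanged. Hence
$$\E S_0=\sum_{\omega=(v,j)\in\Omega}m(\omega)\int_{I_\omega}\E\Big(\ind{\omega\in U(P\cup\{(j,\tau)\})}\,\Delta_{\omega,\tau}\Big)\,d\tau,$$
where
$$\Delta_{\omega,\tau}=\frac14\int_{-1}^1\ind{\omega\in G(P'\cup\{(j,\tau+\beta)\})}\,d\beta-\frac12\ind{\omega\in G(P')}.$$
For $\tau\in I_\omega$ we have $I_\omega\subseteq[\tau-1,\tau+1]$, so the integral over $\beta$ is at least $g_\omega(P')$. Using (A1), (\ref{cover}) and the first two claims,
\begin{align*}
\E S_0&\geq\frac14\sum_{\omega}m(\omega)\,\E\big(f_\omega(P)g_\omega(P')\big)-\frac12\,\E\,m(G(P'))\\
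&\geq\frac1{64}\Big(\frac14-8\eps\Big)-\eps\geq6\eps,
\end{align*}
since $2^{-8}=8\eps$.

\medskip
It remains to truncate. Let $\ell(v)=\lambda_P(\Omega\cap(\{v\}\times J))$, so that $\sum_iw_0(v,i)\leq\ell(v)$. By (\ref{moments}) and independence over $j$, the variable $\ell(v)$ has mean at most $\nu(v)$ and variance at most $\nu(v)^2e^{-r_0}\leq3\delta\nu(v)^2$. If $\ell(v)>2\nu(v)$, then $\ell(v)-\E\ell(v)$ exceeds both $\nu(v)$ and $\ell(v)/2$, so $\ell(v)\leq2(\ell(v)-\E\ell(v))^2/\nu(v)$. It follows that
$$\E\sum_v\ell(v)\ind{\ell(v)>2\nu(v)}\leq6\delta\leq2\eps.$$
Put $w(v,i)=w_0(v,i)/2$ if $\ell(v)\leq2\nu(v)$, and $w(v,i)=0$ otherwise. Let $I$ be the set of points of $P$ of height at most $r_1+1$. Then 1) holds, because $e^{-r_0}/2\leq2\delta$, and 2) holds by (\ref{small}).

Let $S$ be defined like $S_0$, with $w$ in place of $w_0$. Then $S\leq1$ and $\E S\geq(6\eps-2\eps)/2=2\eps$. By (\ref{cover}) and Markov's inequality, $G(P')$ is a short union except with probability at most $\eps$. The maximum in 3) is always non-negative, and it is at least $S$ when $G(P')$ is a short union. So its expectation over $P$ and the signs is at least $\eps$. As $w$ depends only on $P$, some value of $P$ satisfies 3).
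\end{proof}

Since the signs in 3) can be drawn afresh, the same sample can be cut many times. Put $L=\lfloor\frac12\log_2(1/\delta)\rfloor$.

\begin{cor}\label{entropy}
There are random variables $\mathbf v\in V$ and $\mathbf j\in J\cup\{*\}$, and short unions $G_1,\dots,G_L$, such that:

1) $\mathbf v$ has law $\nu$, and $(\mathbf v,\mathbf j)\in\Omega$ unless $\mathbf j=*$;

2) $\Pr((\mathbf v,\mathbf j)\in F)\leq\delta$ for all $F\in\F$;

3) the variables $Y_l=\ind{(\mathbf v,\mathbf j)\in G_l}$ satisfy $\Ent(Y_1,\dots,Y_L\mid\mathbf v)\geq\eps L/2$.
\end{cor}

\begin{proof}
Take $I$ and $w$ from Proposition \ref{sample}. Draw $\mathbf v$ according to $\nu$. Given $\mathbf v=v$, choose $i\in I$ with probability $w(v,i)/\nu(v)$ and put $\mathbf j=j_i$. With the remaining probability put $\mathbf j=*$. This gives 1) and 2).

Suppose that $G_1,\dots,G_{l-1}$ have been chosen, where $l\leq L$. Partition $V\times I$ into cells according to the value of $v$ and to which of these sets contain $(v,j_i)$. There are at most $2^L$ cells for each $v$. For a choice of signs $\xi$, let
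$$b(\xi)=\sum_{K}\Big|\sum_{(v,i)\in K}\xi_iw(v,i)\Big|,$$
where $K$ ranges over the cells. Two applications of Cauchy--Schwarz and Proposition \ref{sample} 1) give
$$\E\,b(\xi)\leq\sum_v\Big(2^L\sum_iw(v,i)^2\Big)^{1/2}\leq(2^{L+1}\delta)^{1/2}\leq\sqrt2\,\delta^{1/4}\leq\eps/2.$$
So by Proposition \ref{sample} 3), there are signs $\xi$ and a short union $G_l$ with
$$\sum_{v,i}\xi_iw(v,i)\ind{(v,j_i)\in G_l}\geq b(\xi)+\eps/2.$$

Let $w_K$ be the total weight of the cell $K$, and let $p_Kw_K$ be the weight of its part over $G_l$. Write the indicator above as $(\ind{(v,j_i)\in G_l}-p_K)+p_K$. This shows that the left-hand side is at most $\sum_K2p_K(1-p_K)w_K+b(\xi)$. A bit of mean $p$ has entropy at least $2p(1-p)$. Conditioning further on whether $\mathbf j=*$, we get
$$\Ent(Y_l\mid\mathbf v,Y_1,\dots,Y_{l-1})\geq\sum_K2p_K(1-p_K)w_K\geq\eps/2.$$
The chain rule gives 3).
\end{proof}

\section{Uniform honest definitions}

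\subsubsection*{Setting}

We use the following standard results. For 1)--3) see \cite[Chapter 10]{Mat}, and for 4) see \cite{VC}.

\begin{fait}\label{vc}
Let $\mathcal S$ be a family of sets of VC dimension at most $d$. Let $\mu$ be a finitely supported probability measure on the underlying set, and let $0<\eta\leq1/2$.

1) (Sauer--Shelah) $\mathcal S$ has at most $(n+1)^d$ traces on a set of size $n$, and at most $(en/d)^d$ if $n\geq d$.

2) The dual family has VC dimension less than $2^{d+1}$.

3) (Nets) Some set of $O(d\eta^{-1}\log\eta^{-1})$ points meets every $S\in\mathcal S$ with $\mu(S)\geq\eta$.

4) (Approximations) There is $N$, depending only on $d$ and $\eta$, and a sequence of $N$ points whose empirical measure differs from $\mu$ by at most $\eta$ on every $S\in\mathcal S$.
\end{fait}

Up to and including Theorem \ref{decide}, we fix a set $A$, a class $\C\subseteq\{0,1\}^A$ of VC dimension at most $d$, an element $c\in\C$ and a finite set $A_0\subseteq A$. We assume that $\C$ is closed in the product topology, so that it is compact. A \emph{measure} on $\C$ will be a finitely supported probability measure.

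\begin{defi}
Let $Z\subseteq A$ be finite, $h\in\C$ and $a\in A$. We say that $Z$ \emph{decides $h$ at $a$} if every $h'\in\C$ which agrees with $h$ on $Z$ also agrees with $h$ at $a$.

For a measure $\nu$, we let $\err(\nu)=\sup_{a\in A}\nu\{h:h(a)\neq c(a)\}$, and we let $\Ent_Z(\nu)$ be the entropy of $h|_Z$ when $h$ has law $\nu$.

We say that $Z$ \emph{settles} $\nu$ if for every $a\in A_0$, the set of $h$ which $Z$ decides at $a$ has $\nu$-measure at least $3/4$.
\end{defi}

A finite superset of a set which settles $\nu$ also settles it. The aim is to find a measure of small error which is settled by a small set.

Let $\delta$ and $L$ be as in Section 1. The sets $\{a:h(a)\neq h'(a)\}$, for $h,h'\in\C$, form a family of VC dimension less than $10d$, by Fact \ref{vc} 1) and the inequality $(10e)^2<2^{10}$. Let $n=O(d\delta^{-1}\log\delta^{-1})$ be the bound that Fact \ref{vc} 3) gives for this family with $\eta=\eps\delta/2$.

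Suppose that a finite $Z\subseteq A$ and a measure $\nu$ with support $V$ are given. A \emph{move} is a pair $(a,g)\in A_0\times\C^V$ such that $g(h)|_Z=h|_Z$ for all $h\in V$, and $\nu\{h:g(h)(a)\neq h(a)\}\geq1/4$. Its \emph{cost} at $s\in A$ is $\nu\{h:g(h)(s)\neq h(s)\}$. The moves form a compact space, on which the cost at each $s$ is continuous.

\begin{lemme}\label{moves}
Assume that there is no $W\subseteq A$ of size at most $n$ such that $Z\cup W$ settles $\nu$. Then there is a non-empty finite sequence of moves whose average cost at each $s\in A$ is at most $\eps\delta$.
\end{lemme}

\begin{proof}
Let $B\subseteq A$ be finite and non-empty, and let $\mu$ be a probability measure on $B$. Choose $W\subseteq A$ of size at most $n$ such that any two members of $\C$ which agree on $W$ differ on a set of $\mu$-measure less than $\eps\delta/2$. By assumption there is $a\in A_0$ such that the set of $h$ which $Z\cup W$ does not decide at $a$ has $\nu$-measure at least $1/4$. For each such $h\in V$, let $g(h)\in\C$ agree with $h$ on $Z\cup W$ and disagree with it at $a$. For the other $h\in V$, let $g(h)=h$. Then $(a,g)$ is a move, and the $\mu$-average of its cost is at most $\eps\delta/2$.

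Only finitely many cost functions occur on $B$. By the minimax theorem, there is a finitely supported probability measure on moves whose expected cost is at most $\eps\delta/2$ at every $s\in B$.

Consider the sets of moves $E_{h,s}=\{(a,g):g(h)(s)\neq h(s)\}$, for $h\in V$ and $s\in A$. For fixed $h$, adding $h$ modulo $2$ to all members of $\C$ preserves the VC dimension. So by Fact \ref{vc} 2), the family $\{E_{h,s}:s\in A\}$ has VC dimension less than $2^{d+1}$. By Fact \ref{vc} 1), the VC dimension of the union of these $|V|$ families is bounded in terms of $d$ and $|V|$. Now Fact \ref{vc} 4), with $\eta=\eps\delta/2$, gives a sequence of $N$ moves with average cost at most $\eps\delta$ at every $s\in B$, where $N$ does not depend on $B$. The sequences of length $N$ with this property form a closed set. By compactness, one sequence works for all $B$.
\end{proof}

\begin{lemme}\label{step}
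Under the assumption of Lemma \ref{moves}, there are a measure $\nu'$ and a set $Z\subseteq Z'\subseteq A$ such that
$$|Z'|\leq|Z|+\frac{2L}{\eps\delta},\qquad\err(\nu')\leq\err(\nu)+\delta,\qquad\Ent_{Z'}(\nu')\geq\Ent_Z(\nu)+\frac{\eps L}2.$$
\end{lemme}

\begin{proof}
Let $(a_j,g_j)_{j\in J}$ be the sequence given by Lemma \ref{moves}, and let $\pi$ be the uniform measure on $J$. Put
\begin{align*}
\Omega&=\{(h,j)\in V\times J:g_j(h)(a_j)\neq h(a_j)\},\\
F^s&=\{(h,j)\in\Omega:g_j(h)(s)\neq h(s)\}\qquad(s\in A),
\end{align*}
and $\F=\{F^s:s\in A\}$. Then (A1) holds by the definition of a move, (A2) holds by the bound on the average cost, and (A3) holds with $F_j=F^{a_j}$.

Take $\mathbf v$, $\mathbf j$ and $G_1,\dots,G_L$ from Corollary \ref{entropy}. Let $\mathbf h=g_{\mathbf j}(\mathbf v)$ if $\mathbf j\neq*$, and $\mathbf h=\mathbf v$ otherwise. Let $\nu'$ be the law of $\mathbf h$. For every $s\in A$, we have $\mathbf h(s)\neq\mathbf v(s)$ if and only if $(\mathbf v,\mathbf j)\in F^s$. This event has probability at most $\delta$, which gives the bound on $\err(\nu')$.

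Write $G_l=\bigcup_{s\in W_l}F^s$ with $|W_l|\leq2/(\eps\delta)$, and let $Z'=Z\cup W_1\cup\dots\cup W_L$. The variable $Y_l$ says whether $\mathbf h$ and $\mathbf v$ differ somewhere on $W_l$, so it is a function of $\mathbf v$ and $\mathbf h|_{Z'}$. Moreover $\mathbf h|_Z=\mathbf v|_Z$ is a function of $\mathbf v$. Therefore
\begin{align*}
\Ent_{Z'}(\nu')&=\Ent_Z(\nu)+\Ent\big(\mathbf h|_{Z'}\bigm|\mathbf v|_Z\big)\geq\Ent_Z(\nu)+\Ent\big(\mathbf h|_{Z'}\bigm|\mathbf v\big)\\
&\geq\Ent_Z(\nu)+\Ent(Y_1,\dots,Y_L\mid\mathbf v)\geq\Ent_Z(\nu)+\eps L/2.\qedhere
\end{align*}
\end{proof}

We can now prove the two main statements, first the combinatorial one and then its definable form.

\begin{thm}\label{decide}
There is a positive integer $k=O(d^2\log d)$, depending only on $d$, such that some measure $\nu$ with $\err(\nu)\leq1/8$ is settled by a subset of $A$ of size at most $k$.
\end{thm}

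\begin{proof}
Let $T=d/\eps^5$ and $\delta=1/(8T)$. Start from $Z=\emptyset$ and the point mass at $c$, which has error and entropy $0$. Apply Lemma \ref{step} as long as its assumption holds, but at most $T$ times. At every stage,
$$\err(\nu)\leq T\delta=\frac18,\qquad|Z|\leq\frac{2LT}{\eps\delta}=\frac L{4\eps\delta^2}.$$
Since $L\leq\delta^{-1/2}$ and $1/\eps\leq\delta^{-1/5}$, we have $|Z|+1\leq\delta^{-3}$. Also $L\geq\frac12\log(1/\delta)$. If all $T$ steps were carried out, Fact \ref{vc} 1) would give
$$\frac{\eps T}4\log(1/\delta)\leq\Ent_Z(\nu)\leq d\log(|Z|+1)\leq3d\log(1/\delta).$$
This says that $T\leq12d/\eps$, which is false.

So at some stage the assumption of the lemma fails, and $\nu$ is settled by a set $Z\cup W$ with $|W|\leq n$. As $1/\delta=O(d)$, both $L/(4\eps\delta^2)$ and $n$ are $O(d^2\log d)$.
\end{proof}

\begin{thm}\label{main}
Let $\phi(x,y)$ have VC dimension at most $d$ in a structure $M$. There is a formula $\theta(x,z)$, where $z$ consists of $O(d^2\log d)$ tuples of the same sort as $x$, with the following property. For every $A\subseteq M^{|x|}$ with at least two elements, every $c\in M^{|y|}$ and every finite $A_0\subseteq\phi(A,c)$, there is a tuple $b$ of elements of $A$ such that
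$$A_0\subseteq\theta(A,b)\subseteq\phi(A,c).$$
The formula $\theta$ depends only on $\phi$ and $d$. It is a Boolean combination of equalities and of formulas $\exists y\bigwedge_l\pm\phi(x_l,y)$.
\end{thm}

\begin{proof}
Let $k$ be given by Theorem \ref{decide}, and let $t=\lceil9d\log(k+1)\rceil=O(d\log d)$. We use variables $\bar z=(z_l)_{l<k}$, $\bar p=(p_i)_{i<t}$ and $\bar q=(q_i)_{i<t}$, all of the sort of $x$. For $\sigma\in\{0,1\}^k$, let $\phi_\sigma(\bar z,y)$ say that for each $l<k$, $\phi(z_l,y)$ holds if and only if $\sigma(l)=1$. Put
$$\chi_\sigma(x,\bar z)=\exists y\,\phi_\sigma(\bar z,y)\wedge\forall y\,\big(\phi_\sigma(\bar z,y)\rightarrow\phi(x,y)\big).$$
For $i\leq t$, define
$$e_i(\sigma)=\sum_{j<i}\big(\ind{\chi_\sigma(p_j,\bar z)}-\ind{\chi_\sigma(q_j,\bar z)}\big),\qquad s_i(x)=\sum_\sigma2^{e_i(\sigma)}\ind{\chi_\sigma(x,\bar z)}.$$
The condition
$$\theta_0(x,\bar z,\bar p,\bar q):\qquad s_i(x)>s_i(q_i)\ \text{ for some }i<t$$
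depends only on the truth values of finitely many instances of the $\chi_\sigma$. So it is a formula of the required shape.

Let $A$, $c$ and $A_0$ be given. Assume first that $A_0$ and $A^-=A\setminus\phi(A,c)$ are both non-empty. Let $\C$ be the closure in $\{0,1\}^A$ of the set of indicator functions of the traces $\phi(A,c')$, for $c'\in M^{|y|}$. Taking the closure does not change the restrictions to finite sets, so $\C$ has VC dimension at most $d$. Apply Theorem \ref{decide} to $\C$, to the indicator of $\phi(A,c)$ and to $A_0$. We obtain a measure $\nu$ with $\err(\nu)\leq1/8$, and a tuple $\bar z\in A^k$, possibly with repetitions, whose set of entries $Z$ settles $\nu$.

For $h\in\C$, write $\sigma_h=(h(z_l))_{l<k}$. For $a\in A$, the formula $\chi_{\sigma_h}(a,\bar z)$ holds exactly when $h(a)=1$ and $Z$ decides $h$ at $a$. Hence
\begin{equation}\label{margin}
\begin{aligned}
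\nu\{h:\chi_{\sigma_h}(a,\bar z)\}&\geq5/8&&\text{for }a\in A_0,\\
\nu\{h:\chi_{\sigma_h}(a,\bar z)\}&\leq1/8&&\text{for }a\in A^-.
\end{aligned}
\end{equation}

We choose $p_i$ and $q_i$ by induction on $i<t$. The function $s_i$ depends only on the earlier choices, and takes finitely many values. Let $p_i$ minimise it on $A_0$, and let $q_i$ maximise it on $A^-$. By the choice of the $q_i$, no element of $A^-$ satisfies $\theta_0$. By the choice of the $p_i$, all elements of $A_0$ satisfy $\theta_0$ as soon as $s_i(p_i)>s_i(q_i)$ for some $i<t$.

Suppose that there is no such $i$. Let $R_i=\sum_\sigma2^{e_i(\sigma)}$, the sum being over those $\sigma$ for which $\phi_\sigma(\bar z,y)$ has a solution. Then $R_0\leq(k+1)^d$. Since $2^u\leq\frac54+\frac34u$ for $u\in\{-1,0,1\}$,
$$R_{i+1}\leq\tfrac54R_i+\tfrac34\big(s_i(p_i)-s_i(q_i)\big)\leq\tfrac54R_i.$$
On the other hand, by (\ref{margin}) the $\nu$-average of $e_t(\sigma_h)$ is at least $t/2$, so $R_t\geq2^{t/2}$. Thus $(4\sqrt2/5)^t\leq(k+1)^d$. This contradicts the choice of $t$, as $\log(4\sqrt2/5)>1/9$.

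Finally, to cover the two excluded cases, take three more variables and let $\theta$ be $u_0=u_1\vee(u_0\neq u_2\wedge\theta_0)$. Using two distinct elements of $A$, we can make $\theta$ always true, always false, or equivalent to $\theta_0$. It has $k+2t+3$ parameters.
\end{proof}

\section{Applications}

We now return to the original form of honest definitions, specialise to finite sets, and discuss how far the bound is from the truth.

\subsection{Externally definable sets}

Let $X\subseteq M^{|x|}$ be externally definable. Following \cite[Definition 1.6]{CS1}, a formula with parameters in an elementary extension of $M$ is an \emph{honest definition} of $X$ if its trace on $M$ is $X$ and it implies every formula over $M$ whose set of solutions in $M$ contains $X$. The next statement is the quantitative form of Corollary 1.3 and Proposition 1.7 of that paper, and the deduction of 2) from 1) is the one given there.

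\begin{cor}
Let $\phi(x,y)$ have VC dimension at most $d$ in $M$, and let $\theta(x,z)$ be the formula of Theorem \ref{main}, with $O(d^2\log d)$ parameters.

1) For every $A\subseteq M$ with at least two elements and every $c\in M^{|y|}$, there are $(M',A')\succeq(M,A)$ and a tuple $b$ from $A'$ such that $\theta(A,b)=\phi(A,c)$ and $\theta(A',b)\subseteq\phi(A',c)$.

2) If $|M|\geq2$ and $c$ lies in some $N\succeq M$, then $\phi(M,c)$ has an honest definition of the form $\theta(x,b)$.
\end{cor}

\begin{proof}
1) Consider the following conditions on $z$ in the language of the pair: $z$ lies in the predicate; $\theta(x,z)\rightarrow\phi(x,c)$ for all $x$ in the predicate; and $\theta(a,z)$ for each $a\in\phi(A,c)$. By Theorem \ref{main}, applied to $A^{|x|}$, they are finitely satisfiable in $(M,A)$. Let $b$ realise them in an elementary extension.

2) Apply 1) to the pair $(N,M)$, obtaining $(N',M')$ and $b$ from $M'$. Let $\psi(x)$ be a formula over $M$ with $\phi(M,c)\subseteq\psi(M)$. By elementarity, $\theta(M',b)\subseteq\phi(M',c)\subseteq\psi(M')$. As $M'\preceq N'$ contains all the parameters of $\theta(x,b)$ and $\psi(x)$, the first formula implies the second.
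\end{proof}

\subsection{Finite sets and sample compression}

Taking $A$ finite and $A_0=\phi(A,c)$ in Theorem \ref{main} gives uniform definability of types over finite sets with $O(d^2\log d)$ parameters. The number of parameters in a tuple is not quite the size of a compression scheme, because the order of the tuple has to be transmitted too. We check that this costs nothing here.

Let $\C\subseteq\{0,1\}^X$. A \emph{sample} is the restriction of a member of $\C$ to a finite set. A \emph{sample compression scheme} consists of two maps. The first sends each sample to a subsample together with a string of bits. The second sends these data to a function on $X$, which must extend the original sample. The \emph{size} of the scheme is the largest value of the number of points kept plus the number of bits.

\begin{cor}\label{compression}
Every class of VC dimension at most $d$ has a sample compression scheme of size $O(d^2\log d)$.
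\end{cor}

\begin{proof}
View $(X,\C)$ as a two-sorted structure, and let $\phi(x,y)$ say that $y(x)=1$. Fix a linear order on $X$. Constant samples are signalled by two bits. Given any other sample, let $A$ be its domain and $A_0$ the set of its positive points. The proof of Theorem \ref{main} gives $\bar z$, $\bar p$ and $\bar q$ in $A$ such that $\theta_0(x,\bar z,\bar p,\bar q)$ defines $A_0$ on $A$.

The functions $s_i$ are sums over the patterns realised on $\bar z$, so they depend on $\bar z$ only through its set of entries $Z$. Keep the at most $k+2t$ points occurring in $\bar z$, $\bar p$ and $\bar q$. Use one bit for each of them to say whether it is in $Z$. Then list the positions of the $2t$ entries of $\bar p$ and $\bar q$ among the points kept, in the fixed order. This takes $O(t\log(k+2t))=O(d\log^2d)$ more bits. The reconstruction is the set defined by $\theta_0$.
\end{proof}

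\subsection{A lower bound}

Honesty on an infinite set can require two parameters for each unit of VC dimension, even if $\theta$ is allowed to depend on $A$, $c$ and $A_0$.

\begin{prop}\label{lower}
For every $d\geq1$ there are a structure $M$, a formula $\phi(x,y)$ of VC dimension $d$ with $|x|=1$, a set $A\subseteq M$, a tuple $c$ and a finite set $A_0\subseteq\phi(A,c)$, such that no formula $\theta(x,b)$ with fewer than $2d$ parameters from $A$ satisfies \textup{(\ref{honest})}.
\end{prop}

\begin{proof}
Let $M$ be the disjoint union of $d$ copies $M_1,\dots,M_d$ of $(\mathbb R,<,D)$, where $D$ is the set of dyadic rationals. Name each copy by a predicate. The usual back-and-forth argument shows that $M$ eliminates quantifiers. Let
$$\phi(x;y_1,\dots,y_d)=\bigvee_{i\leq d}\big(x\in M_i\wedge(x<y_i\leftrightarrow D(x))\big).$$
Two points of the same copy receive at most three patterns, and a set with one point in each copy is shattered. So $\phi$ has VC dimension $d$. Let $A$ consist of the rationals of all copies, and let $c_i$ be $\sqrt2$ in $M_i$. Let $A_0$ consist of $0$ and $5/3$ in each copy, so that $A_0\subseteq\phi(A,c)$.

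If $b$ has fewer than $2d$ entries, then in some copy all entries of $b$ lie on the same side of $\sqrt2$. If they all lie to the left, then $5/3$ has the same type over $b$ as a non-dyadic rational slightly smaller than $\sqrt2$. If they all lie to the right, then $0$ has the same type over $b$ as a dyadic rational slightly larger than $\sqrt2$. In both cases an element of $A_0$ has the same type over $b$ as an element of $A\setminus\phi(A,c)$.
\end{proof}

So the optimal number of parameters lies between $2d$ and $O(d^2\log d)$. In the proof of Theorem \ref{decide}, the errors of about $d$ steps add up, which is why $\delta$ is of order $1/d$. The points added along the way and the final net then each contribute $O(d^2\log d)$, so a better bound by this method would have to reduce both.

\begin{question}
Does Theorem \ref{main} hold with $O(d)$ parameters?
\end{question}

A positive answer would give compression schemes which keep only $O(d)$ points of the sample, as conjectured in \cite{FW}.

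\end{document}
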